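\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
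\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Effective transmission through an interface\\ with freely clogging channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bulk regions exchange a solute through a membrane whose channels have length and width of order $\eps$ and critically scaled diffusivity. The solute deposits on the channel walls as an impermeable solid, and each wall point advances with a speed determined by the concentration at that point. There is no surface tension and no constraint on the shapes. In every dimension $n\ge2$, we construct weak solutions of this free boundary problem for all times, through any change of topology, and prove that weak solutions in a channel form a compact set. They obey the kinetic law exactly where the concentration is continuous and positive up to the wall, and in a relaxed form elsewhere. We then pass to the limit $\eps\to0$ on the whole time axis. The effective fluxes at the limit interface are averages over solutions of a free boundary problem in the reference cell. Finally, we show that a channel with a reactive cross-section transmits only a finite mass during its entire life.
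\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A membrane in contact with a supersaturated solution does not stay permeable. Mineral scale builds up in the pores of a filter, and reaction products accumulate in those of a battery separator. The deposit grows fastest where the supply is best, so the pores change their shape as well as their size. Opposite walls meet, cavities are cut off, and in the end the passage is blocked. An effective model of fouling has to remain valid while this happens.

Fix, G\"otzmann, Peter and Pietschmann \cite{FGPP25} derived transmission conditions for a thin layer whose channels move by a prescribed family of diffeomorphisms. They pose as the next problem the case in which processes on the walls determine the motion. The present paper treats this problem for deposition, globally in time. We keep their geometry and scaling and consider
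\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
\p_tu_\eps-D^\pm\Delta u_\eps&=f^\pm(u_\eps)&&\text{in the bulk regions }\Omega_\eps^\pm,\\
\tfrac1\eps\p_tu_\eps-\eps\Delta u_\eps&=0&&\text{in the channels }\Omega^{\mathrm M}_{*,\eps}(t),\\
-\eps\nabla u_\eps\cdot\nu&=\kappa\big(\tfrac x\eps\big)(\rho-u_\eps)\,c(u_\eps)&&\text{on the walls }N_\eps(t),\\
V_\eps&=\eps\,\kappa\big(\tfrac x\eps\big)\,c(u_\eps)&&\text{on the walls }N_\eps(t).
\end{aligned}\right.
\end{equation}
Here $u_\eps\ge0$ and $\rho$ are the concentration in the liquid and in the solid, both measured from the saturation level. The normal $\nu$ points into the solid, $V_\eps$ is the speed at which the wall moves into the liquid, $c$ is the kinetic law, and $\kappa\ge0$ is a reactivity profile. Concentration and flux are continuous across the mouths of the channels, and all other boundaries are insulated. In a single channel, \eqref{eq:micro} is the pore-scale precipitation model of van Noorden \cite{vN09} without flow. It is a one-phase Stefan problem with kinetic undercooling, taken in the unstable direction.

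\paragraph{Mathematical approach and contributions}
Once walls may collide, there is no reference domain, and there are no uniform extension, trace or Poincar\'e inequalities. No surface energy bounds the area of the walls. Moreover, the concentration need not be uniformly continuous: it can take different values on the two sides of a closing neck.

We extend the concentration $u$ by zero into the solid and work on the full cell. The analysis then rests on three observations. First, the wall condition bounds the jump part of $\nabla u$ by the rate of deposition. This gives strong compactness of $u$. Second, a point can be filled with solid only once, so the time integral of that jump part is a \emph{bounded function}. Therefore the \emph{exposure} $\int u\dd t$ solves a Poisson equation with bounded data in divergence form, right across the walls and whatever their shape. Its continuity prevents pieces of solid from becoming invisible in a limit. Third, the wall condition supplies the Sobolev inequality for a De Giorgi iteration with constants independent of the geometry. This makes upper bounds for the speed of the wall stable. The results are the following.
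\begin{itemize}
\item Weak solutions in a channel are compact, uniformly in the shape of the channel and in the concentration at its mouths (Theorem~\ref{thm:compact}). Problem \eqref{eq:micro} has a weak solution on $(0,\infty)$ for every $\eps$ and $n\ge2$, and the reactive walls may be rough initially (Theorem~\ref{thm:exist}).
\item Where the concentration at the wall stays away from zero, the solid has finite perimeter and a normal velocity. This velocity lies between the values of the kinetic law at the lower and upper limit of the concentration (Theorem~\ref{thm:law}).
\item Every sequence of weak solutions has a subsequence converging, for all times, to a solution of an interface problem with free boundary cell problems (Theorem~\ref{thm:macro}). The initial shapes may vary randomly from channel to channel.
\item The flux through a channel with a reactive cross-section is integrable over $(0,\infty)$. Under a sustained supply the channel is sealed, at the latest as $t\to\infty$ (Theorem~\ref{thm:clog}).
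\end{itemize}

The results have the following limitations. We treat one species and irreversible deposition, without advection. At wall points where $u$ has no positive limit, the kinetic law holds only in the relaxed sense of Definition~\ref{def:channel}, and we do not exclude that such points leave a microporous deposit behind. Uniqueness, including weak--strong uniqueness, is not proved. The state of the limit membrane at a point is therefore a probability measure on cell solutions, even when the initial shapes are periodic.

\paragraph{Literature}
Transmission laws for fixed layers with critical diffusivity are due to Neuss-Radu and J\"ager \cite{NJ07} and, for channels, to Gahn and Neuss-Radu \cite{GN21}. The paper \cite{FGPP25} combines them with the transformation method of \cite{Pet07}. For bulk media, homogenisation with a geometry driven by the concentration was carried out in \cite{GP23,WP23,GPPW24} for spherical grains that are kept apart. Eden and H\"ofer \cite{EH26} treat dilute spheres on arbitrary time intervals and describe the limit by a distribution of radii. They regard a normal velocity given by the local reaction rate as currently out of reach. The closest result with changes of shape is that of Eden \cite{Ede26}, for inclusions moving by osmosis and surface tension. It is local in time and requires the interfaces to be small normal graphs. We know of no earlier homogenisation theorem in which walls move by a pointwise law and are allowed to collide.

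For the free boundary problem itself, see \cite{vNP08} in one dimension and \cite{FH92} for classical solutions of a related problem with a kinetic condition. Corner formation in the quasi-static version is studied in \cite{DM14}. Cardaliaguet, Ley and Monteillet \cite{CLM11} construct global solutions of a crystal growth model in which the heat equation holds on both sides of the front. There the temperature is continuous, which is precisely what an impermeable solid destroys.

Several of our tools have a history. Extension by zero for Robin problems is used by Bucur and Giacomini \cite{BG10}, and the underlying Sobolev inequality on arbitrary sets is Maz'ya's \cite{Maz11}. Level-set arguments based on it appear for stationary free boundaries in \cite{BL14,CK16}. Integration in time is the Baiocchi--Duvaut transformation of the classical Stefan problem \cite{Duv73}. Semicontinuous envelopes of a discontinuous speed go back to Ishii \cite{Ish85}, and Young measures on spaces of microscopic patterns to Alberti and M\"uller \cite{AM01}.

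\paragraph{Structure of the paper}
Section~\ref{sec:model} gives the setting and the notion of solution. Section~\ref{sec:exist} contains the estimates, the compactness and existence theorems, and the kinetic law. The limit $\eps\to0$ and the long-time behaviour are the subject of Section~\ref{sec:limit}. A lemma on probability measures is proved in Appendix~\ref{app}.

\paragraph{Notation}
We write $x=(x',x_n)$, $|X|$ for Lebesgue measure, $\one_X$ for an indicator function and $\fint$ for a mean. The operators $\nabla$, $\dv$ and $\Delta$ act in space. A cylinder is the product of a bounded open time interval and an open ball. Functions that increase in time are taken to be right-continuous. Constants hidden in $\lesssim$ never depend on $\eps$, on the approximation parameter $\delta$, or on the particular solution.

\section{The microscopic model}\label{sec:model}

\paragraph{The fixed geometry}
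Let $n\ge2$, $Y=(0,1)^{n-1}$ and $\Omega=Y\times(-H,H)$. For $\eps<H$ with $1/\eps\in\mathbb N$, put
\[
\Omega^\pm_\eps=\Omega\cap\{\pm x_n>\eps\},\qquad \Omega^\pm=\Omega\cap\{\pm x_n>0\}.
\]
The interface $\Sigma=Y\times\{0\}$ is identified with $Y$. The layer $\{|x_n|<\eps\}$ is tiled by the cells $\eps(Z+(l,0))$, where $Z=Y\times(-1,1)$ and $l\in\{0,\dots,1/\eps-1\}^{n-1}$. In each cell we use the coordinate $z=x/\eps-(l,0)$.

The clean channel $Z_*\subset Z$ is a Lipschitz domain at positive distance from $\p Y\times[-1,1]$. Its mouths $S^\pm_*=\p Z_*\cap\{z_n=\pm1\}$ are closures of Lipschitz domains in $\R^{n-1}$. The membrane material occupies $K_*$, the closure of $Z\setminus\overline{Z_*}$.

\paragraph{Assumptions on the data}
Fix $0<M<\rho$.
\begin{enumerate}[label=(D\arabic*)]
\item The reactivity $\kappa\ge0$ is Lipschitz with compact support in $Z$, and is repeated in every cell. We call $A=\{\kappa>0\}$ the \emph{reactive zone}.
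\item We have $c\in C^1([0,M])$ and $c(0)=0$. The function $g(u):=(\rho-u)c(u)$ is nondecreasing, and $g(u)\ge g_0u$ for some $g_0>0$.
\item The constants $D^\pm$ are positive. The functions $f^\pm$ are Lipschitz on $[0,M]$ with $f^\pm(0)\ge0\ge f^\pm(M)$. The initial values $a^\pm\colon\Omega^\pm\to[0,M]$ in the bulk are measurable.
\end{enumerate}
By (D1) the mouths do not move, as in \cite{FGPP25}. By (D2), $c$ is nondecreasing. An example is $c(u)=u$ with $M\le\rho/2$.

A \emph{channel datum} is a pair $\fa=(K_0,a)$. The initial solid $K_0$ is a compact set with
\[
K_*\subset K_0\subset K_*\cup\supp\kappa,\qquad |K_0\cap B_r(z)|>0\quad\text{for all }z\in K_0,\ r>0.
\]
The initial concentration $a\colon Z\to[0,M]$ is measurable and vanishes on $K_0$. Data converge if the sets converge in the Hausdorff distance and both $\one_{K_0}$ and $a$ converge in $L^1(Z)$.
\begin{enumerate}[label=(D\arabic*),start=4]
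\item The datum $\fa_{\eps,l}$ of the $l$-th cell belongs to a fixed compact set $\cA$ of channel data. The measures $\eps^{n-1}\sum_l\boldsymbol\delta_{(\eps l,\fa_{\eps,l})}$ converge weakly on $\overline\Sigma\times\cA$ to $\mathrm dx'\otimes\pi_{x'}$.
\end{enumerate}
Here $\boldsymbol\delta$ is a Dirac mass. Assumption (D4) holds for data $\fa(\eps l)$ depending continuously on the position. It also holds almost surely for independent, identically distributed data in $\cA$.

\paragraph{Weak solutions}
The geometry is described by the solid fraction $s$. Put $\cQ=(0,\infty)\times Z$ and $\cQ_A=(0,\infty)\times A$. Let $\cE$ be the set of convex nondecreasing $\eta\in C^2([0,M])$ with $\eta(0)=0$. Given $u\colon\cQ\to[0,M]$ and $p\in L^2_{\rm loc}(\cQ)^n$, define the distributions
\begin{equation}\label{eq:DN}
\cD[\eta]=-\p_t\eta(u)+\dv(\eta'(u)p)-\eta''(u)|p|^2,\qquad
\cN[\Phi]=\nabla(\Phi(u))-\Phi'(u)p .
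\end{equation}
We denote by $\overline u(t,z)$ the limit of the essential suprema of $u$ over shrinking neighbourhoods of $(t,z)$.

\begin{definition}[Channel solution]\label{def:channel}
Let $u,s\in L^\infty(\cQ)$ satisfy $0\le u\le M$, $\one_{K_0}\le s\le1$ and $\p_ts\ge0$. Let $\cK\subset[0,\infty)\times\overline Z$ be the support of the measure $s\dd z\dd t$, with time sections $K(t)$, and let $\cO=\cQ\setminus\cK$. We call $(u,s)$ a \emph{channel solution} with datum $(K_0,a)$ if the following conditions hold.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item We have $u=0$ a.e.\ on $\cK$. In the open set $\cO$, $u$ has a weak spatial gradient. Its extension $p$ by zero lies in $L^2((0,T)\times Z')^n$ for all $T$ and all $Z'\Subset Z$.
\item \emph{Mass balance.} With $e=u+\rho s$ and $e_0=a+\rho\one_{K_0}$,
\[
\int_\cQ(e-e_0)\,\p_t\phi=\int_\cQ p\cdot\nabla\phi\qquad\text{for all }\phi\in C^1_c([0,\infty)\times Z).
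\]
\item \emph{Uptake at the wall.} For all $\eta\in\cE$ and $\Phi\in C^1([0,M])$ with $|\Phi|\le g\eta'$, the distribution $\cD[\eta]$ is a nonnegative Radon measure on $\cQ$, $\cN[\Phi]$ is a Radon measure on $\cQ_A$, and
\[
\kappa\,|\cN[\Phi]|\le\cD[\eta]\qquad\text{on }\cQ_A .
\]
\item \emph{Growth from the initial solid.} For every $(t,z)\in\cK$ there is a Lipschitz path $\gamma$ on $[0,t]$, with graph in $\cK$, such that $\gamma(0)\in K_0$, $\gamma(t)=z$ and
\begin{equation}\label{eq:path}
|\gamma'(\tau)|\le\kappa(\gamma(\tau))\,c\big(\overline u(\tau,\gamma(\tau))\big)\qquad\text{for a.e. }\tau .
\end{equation}
\end{enumerate}
\end{definition}

No condition at the mouths is imposed here. The sets $K(t)$ increase, and $u$ is a smooth solution of the heat equation in the pore space $\cO$. Since $\kappa$ is Lipschitz, Gronwall's inequality shows that a path satisfying \eqref{eq:path} and ending outside $A$ is constant. Hence
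\begin{equation}\label{eq:confined}
K(0)=K_0,\qquad K(t)\subset K_0\cup A .
\end{equation}
By duality, (W3) is equivalent to
\begin{equation}\label{eq:dual}
\langle\cN[\Phi],\xi\rangle\le\langle\cD[\eta],\phi\rangle
\quad\text{whenever }0\le\phi\in C_c^1(\cQ),\ \xi\in C^1_c(\cQ_A)^n,\ |\xi|\le\kappa\phi .
\end{equation}

\begin{rem}[Classical solutions]\label{rem:classical}
In the cell variable, the channel equations in \eqref{eq:micro} read
\begin{equation}\label{eq:cell}
\p_tu=\Delta u\ \text{ in }\cO,\qquad -\p_\nu u=\kappa g(u)\ \text{ and }\ V=\kappa c(u)\ \text{ on the wall }N(t).
\end{equation}
Take a classical solution, extend it by zero and put $s=\one_\cK$. The transport theorem gives (W2). With $\sigma$ denoting the measure $\cH^{n-1}|_{N(t)}\dd t$, it also gives
\[
\cD[\eta]=\kappa\big(g(u)\eta'(u)+c(u)\eta(u)\big)\sigma,\qquad \cN[\Phi]=-\Phi(u)\nu\,\sigma ,
\]
so (W3) holds. Following the normal trajectories of the wall backwards gives (W4). Thus (W3) requires the wall to absorb at least what the reaction prescribes, while (W4) forbids nucleation and faster motion. The converse statement is Theorem~\ref{thm:law}.
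\end{rem}

Let $(m_\eps,d_\eps,f_\eps)$ equal $(1,D^\pm,f^\pm)$ in $\Omega^\pm_\eps$ and $(1/\eps,\eps,0)$ in the layer. Let $a_\eps$ and $e_{\eps,0}$ equal $a^\pm$ in the bulk, and equal the functions $a$ and $e_0$ belonging to $\fa_{\eps,l}$ in the $l$-th cell.

\begin{definition}[Weak solution of \eqref{eq:micro}]\label{def:micro}
A weak solution is a pair $(u_\eps,s_\eps)$ on $(0,\infty)\times\Omega$, with $0\le u_\eps\le M$ and $s_\eps=0$ in the bulk, that has the following properties. Its restriction $(u_{\eps,l},s_{\eps,l})$ to the $l$-th cell, written in the variable $z$, is a channel solution with datum $\fa_{\eps,l}$. Outside $\supp s_\eps$, the function $u_\eps$ has a weak spatial gradient, whose extension $p_\eps$ by zero satisfies
\begin{equation}\label{eq:energy}
\int_0^T\!\!\int_\Omega d_\eps|p_\eps|^2\le\frac12\int_\Omega m_\eps a_\eps^2+\int_0^T\!\!\int_\Omega f_\eps(u_\eps)u_\eps\qquad\text{for all }T .
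\end{equation}
For all Lipschitz $\phi$ on $[0,\infty)\times\overline\Omega$ with bounded support,
\begin{equation}\label{eq:balance}
\int_0^\infty\!\!\int_\Omega-m_\eps(u_\eps+\rho s_\eps-e_{\eps,0})\,\p_t\phi+d_\eps p_\eps\cdot\nabla\phi-f_\eps(u_\eps)\phi=0 .
\end{equation}
\end{definition}

\section{Existence of microscopic solutions and a priori estimates}\label{sec:exist}

We first construct approximate solutions. The estimates are then proved for approximate solutions and channel solutions together. In this way one compactness theorem serves both for existence and for homogenisation.

\subsection{An approximate problem}

Fix $\eps$, and let $1/\delta\in\mathbb N$ with $\sqrt n\,\delta\le1$. In each cell, divide $\overline Z$ into closed cubes $Q$ of side $\delta^2$. All distances below refer to the variable $z$. At time $0$, the cubes meeting $K_0$ are \emph{solid}. We start with $(u,s)=(0,1)$ on them and $(u,s)=(a_\eps,0)$ on the rest of $\Omega$.

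Let $K(t)$ be the union of the solid cubes of a cell at time $t$. A cube that is not solid is \emph{active} if $\dist(Q,K(t))\le\delta$, and $L(t)$ is the union of the active cubes. Put
\[
\omega(t,z)=\min\{1,\dist(z,K(t))/\delta\},
\]
and set $\omega=1$, $\kappa=0$ in the bulk. On the open set $O\subset\Omega$ left by the solid cubes we solve
\begin{equation}\label{eq:scheme}
m_\eps\p_t(u+\rho s)-\dv(d_\eps\omega\nabla u)=f_\eps(u),\qquad \rho\,\p_ts=\delta^{-1}\kappa\,g(u)\one_L ,
\end{equation}
with natural boundary conditions. We continue until $\fint_Q(u+\rho s)=\rho$ for some active cube. At that time, denoted by $t_Q$, every such cube becomes solid, and $(u,s)$ is replaced on it by $(0,s+u/\rho)$. We then update $O$, $L$ and $\omega$ and restart.

This procedure is well defined. Between two switches, $\omega$ is independent of time and locally bounded below in $O$. Hence $\int_Od_\eps\omega|\nabla v|^2$, taken on all $v\in L^2(O)\cap H^1_{\rm loc}(O)$ for which it is finite, is a closed, densely defined form. Extend $g$ and $f^\pm$ by constants outside $[0,M]$. The equation for $u$ is a Lipschitz perturbation of the linear equation of this form, so it has a unique variational solution, continuous in time with values in $L^2(O)$. Testing with $\min\{u,0\}$ and $(u-M)_+$ gives $0\le u\le M$. After a switch, $\fint_Q(u+\rho s)<\rho$ on all remaining cubes, so the next switch is strictly later. There are finitely many cubes, and thus the solution exists for all times.

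For the restriction to one cell, written in the variable $z$, put $\cK=\{(t,z):z\in K(t)\}$ and $p=\omega\nabla u$, with $p=0$ on $\cK$. Define $\cD[\eta]$ by \eqref{eq:DN}, and put
\[
\cN[\Phi]=\nabla(\omega\Phi(u))-\Phi'(u)p .
\]
We call such a restriction a \emph{$\delta$-solution}. A channel solution is called a \emph{$0$-solution}, and for it we set $\omega=1$.

\begin{lemma}[Common properties]\label{lem:common}
Every $\delta$-solution, $\delta\ge0$, satisfies \textup{(W2)} with its own initial values, and \textup{(W3)}. Moreover, $\cD[\id]=\rho\,\p_ts$, and for $\eta\in\cE$ and balls of radius $r\le1$,
\begin{gather}
g_0\kappa\,|\cN[\eta]|\le\cD[\eta],\qquad g_0\kappa\,(1-\omega)\eta(u)\le\delta\,\cD[\eta]\qquad\text{on }\cQ_A,\label{eq:basic}\\
\int_{B_r\cap Z}s(t)\dd z\lesssim(1+t)\,r^{n-1/2}.\label{eq:morrey}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta>0$. A switch does not change $u+\rho s$, which gives (W2). Test \eqref{eq:scheme} with $\eta'(u)\phi$. Since $|p|^2\le\omega|\nabla u|^2$, and since a switch can only decrease $\eta(u)$, we obtain
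\begin{equation}\label{eq:layer}
\cD[\eta]\ge\delta^{-1}\kappa\,g(u)\eta'(u)\one_L .
\end{equation}
For a.e.\ $t$, the function $\omega\Phi(u)$ belongs to $H^1(Z)$, being the limit of $(\omega-\tau)_+\Phi(u)$ as $\tau\downarrow0$. Hence $\cN[\Phi]=\Phi(u)\nabla\omega$. As $|\nabla\omega|\le\delta^{-1}\one_L$, (W3) follows from \eqref{eq:layer}.

By convexity, $g_0\eta(u)\le g_0u\eta'(u)\le g(u)\eta'(u)$. Thus $\Phi=g_0\eta$ is admissible in (W3), which proves the first inequality in \eqref{eq:basic} for all $\delta\ge0$. The second is trivial for $\delta=0$. For $\delta>0$ it follows from \eqref{eq:layer}, because $\omega=1$ outside $K\cup L$ and $u=0$ on $K$. The formula for $\cD[\id]$ is (W2).

Estimate \eqref{eq:morrey} is trivial for $\delta=0$. For $\delta>0$, the mean of $s$ over each cube is at most $1$, which settles the case $r\ge\delta^2$. The pointwise bound $s\lesssim(1+t)/\delta$ settles the case $r<\delta^2$.
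\end{proof}

\subsection{A priori estimates}

\begin{lemma}[Local energy estimate]\label{lem:energy}
Let $T>0$ and $Z'\Subset Z$. Every $\delta$-solution satisfies
\[
\int_0^T\!\!\int_{Z'}|p|^2\lesssim1,\qquad \int_0^T\!\!\int_{Z'}\one_{\{u<\lambda\}}|p|^2\lesssim\lambda\quad\text{for }0<\lambda<M .
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^1(Z;[0,1])$ equal to $1$ on $Z'$. Test $\cD[\eta]\ge0$ with $\psi(t)\zeta^2$, where $\psi\in C^1_c((0,T);[0,1])$ and $\int|\psi'|\le2$. This gives
\[
\int\psi\zeta^2\eta''(u)|p|^2\le2|Z|\,\eta(M)+2\eta'(M)\int\psi\zeta|\nabla\zeta||p| .
\]
For the first estimate, take $\eta(u)=u^2/2$, apply Young's inequality and let $\psi\uparrow1$. For the second, take $\eta$ with $\eta''=1$ on $[0,\lambda]$ and $\eta'\le2\lambda$, and use the first estimate.
\end{proof}

The next lemma takes the place of any regularity of the walls.

\begin{lemma}[Exposure]\label{lem:exposure}
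Consider a $\delta$-solution and times $0\le t_1<t_2$. Put $U=\int_{t_1}^{t_2}\omega u\dd t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every measurable $\psi\colon(t_1,t_2)\to[-1,1]$ there is a vector field $G_\psi$ such that
\begin{equation}\label{eq:gradU}
\nabla\int_{t_1}^{t_2}\psi\,\omega u\dd t=\int_{t_1}^{t_2}\psi\,p\dd t+G_\psi,\qquad g_0\kappa|G_\psi|\le\rho\,s(t_2)\qquad\text{in }A .
\end{equation}
\item On every compact set $A'\subset A$, the function $U$ is $\frac12$-H\"older continuous, with a bound depending only on $A'$ and $t_2$. It vanishes at every point of $K(t_1)\cap A$.
\item If $\delta=0$ and $B_{4r}(z)\subset A'$, then
\begin{equation}\label{eq:harnack}
\sup_{B_r(z)}U\lesssim\inf_{B_r(z)}U+r^2+r\Big(\frac{|K(t_2)\cap B_{4r}(z)|}{r^n}\Big)^{\frac1{2n}},
\end{equation}
with a constant that depends on $A'$ but not on $t_1$, $t_2$, $z$ or $r$.
\end{enumerate}
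\end{lemma}

\begin{proof}
(i) For $\psi\in C_c^1((t_1,t_2);[-1,1])$ and $\xi\in C^1_c(A)^n$, inequality \eqref{eq:basic} with $\eta=\id$ gives
\[
|\langle\cN[\id],\psi\xi\rangle|\le\int_A\frac{\rho\,s(t_2)}{g_0\kappa}\,|\xi|\dd z .
\]
This is \eqref{eq:gradU}. A general $\psi$ is a bounded a.e.\ limit of such functions.

(ii) By (W2), $F:=\dv\int_{t_1}^{t_2}p\dd t$ is a function with $|F|\le M+\rho s(t_2)$. With $G=G_1$ we therefore have $U\in H^1_{\rm loc}(A)$ and
\begin{equation}\label{eq:poisson}
\Delta U=F+\dv G\qquad\text{in all of }A .
\end{equation}
Let $B\Subset A$ be a ball and let $k$ be the fundamental solution of the Laplacian. On bounded sets, the kernels $k$ and $\nabla k$ are $O(|z|^{1-n})$ and have gradients $O(|z|^{-n})$. Sum over dyadic annuli and use \eqref{eq:morrey}. It follows that $k*(\one_BF)+\nabla k*(\one_BG)$ is bounded, and that its increment over a distance $d\le1$ is at most a constant times
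\[
\sum_{2^{-i}\le d}2^{-i/2}+d\sum_{2^{-i}>d}2^{i/2}\lesssim d^{1/2}.
\]
The difference between $U$ and this potential is harmonic and bounded in $B$. This proves the H\"older estimate.

For $\delta>0$, $U$ vanishes on the cubes forming $K(t_1)$. Let $\delta=0$, $z\in K(t_1)\cap A$ and $t'\in(t_1,t_2)$. By the definition of $\cK$, every ball around $z$ meets $K(t')$ in a set of positive measure. The continuous function $\int_{t'}^{t_2}u\dd t$ vanishes a.e.\ on $K(t')$ by (W1), and hence at $z$. Now let $t'\downarrow t_1$.

(iii) For a nonnegative solution of \eqref{eq:poisson}, Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT01} states that
\[
\sup_{B_r}U\le C_n\Big(\inf_{B_r}U+r\|F\|_{L^n(B_{4r})}+r^{1/2}\|G\|_{L^{2n}(B_{4r})}\Big).
\]
It remains to use $s(t_2)\le\one_{K(t_2)}$.
\end{proof}

The speed of the wall depends on pointwise values of $u$. We must therefore exclude that a high concentration survives in crevices of vanishing volume.

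\begin{lemma}[From measure bounds to pointwise bounds]\label{lem:DG}
Let $P'=I'\times B'\Subset P\Subset\cQ_A$ be concentric cylinders and let $0\le\lambda<\lambda'$. There are $\theta,\delta_0>0$ such that every $\delta$-solution with $0\le\delta\le\delta_0$ and $|\{u>\lambda\}\cap P|\le\theta$ satisfies
\begin{equation}\label{eq:DG}
|\{u(t)>\lambda'\}\cap B'|\le\delta^{2n+1}\qquad\text{for a.e. }t\in I' .
\end{equation}
\end{lemma}

\begin{proof}
Choose cylinders $P=P_0\supset P_1\supset\dots\supset P'$ and cut-off functions $\zeta_i\in C^1_c(P_i;[0,1])$ with $\zeta_i=1$ on $P_{i+1}$ and derivatives $O(2^i)$. Put
\[
\lambda_i=\lambda'-2^{-i}(\lambda'-\lambda),\qquad y_i=|\{u>\lambda_i\}\cap P_i| .
\]
Fix $i$ and write $\zeta=\zeta_i$ and $\eta(u)=(u-\lambda_i)_+^3$, so that $(\eta')^2=\frac32\eta\eta''$. Test the definition of $\cD[\eta]$ with $\zeta^2$, cut off at an arbitrary time. Young's inequality gives
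\begin{equation}\label{eq:cacc}
\esssup_t\int\zeta^2\eta(u)\dd z+\int\zeta^2\eta''(u)|p|^2+\int\zeta^2\dd\cD[\eta]\lesssim4^iy_i .
\end{equation}
The function $W=\zeta^2\omega\eta(u)$ has compact support, and
\[
\nabla W=\omega\eta(u)\nabla\zeta^2+\zeta^2\eta'(u)p+\zeta^2\cN[\eta].
\]
By \eqref{eq:basic} and \eqref{eq:cacc}, this measure has total mass $\lesssim4^iy_i$. The Sobolev inequality in $BV(\R^n)$ yields
\begin{equation}\label{eq:sob}
\int\|W(t)\|_{L^{n/(n-1)}}\dd t\lesssim4^iy_i .
\end{equation}

Let $X=\{u>\lambda_{i+1}\}\cap P_{i+1}$ and $X'=X\cap\{\omega\ge\frac12\}$, with time sections $X_t$ and $X'_t$. On $X$ we have $\eta(u)\gtrsim8^{-i}$. Hence \eqref{eq:cacc}, \eqref{eq:sob} and the second inequality in \eqref{eq:basic} imply
\[
\esssup_t|X_t|\lesssim32^iy_i,\qquad\int|X'_t|^{1-\frac1n}\dd t\lesssim32^iy_i,\qquad|X\setminus X'|\lesssim32^i\delta y_i .
\]
Consequently there is $b\ge2$ such that, for all $i$,
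\begin{equation}\label{eq:recursion}
y_{i+1}\le b^{i+1}\big(y_i^{1+1/n}+\delta y_i\big),\qquad\esssup_{t\in I'}|\{u(t)>\lambda'\}\cap B'|\le b^{i+1}y_i .
\end{equation}

Put $q=b^{4n+4}$, $\theta=(2bq)^{-n}$ and $\delta_0=(2bq)^{-2}$. Suppose that $y_i\le\theta q^{-i}$ and $b^i\delta^{1/2}\le1$. Then both $b^{i+1}y_i^{1/n}$ and $b^{i+1}\delta$ are at most $1/(2q)$, and so $y_{i+1}\le\theta q^{-i-1}$. If $\delta=0$, the induction never stops and $b^{i+1}y_i\to0$. If $\delta>0$, it reaches the first index $i$ with $b^i>\delta^{-1/2}$, and there $b^{i+1}y_i\le b^{-(4n+3)i}\le\delta^{2n+1}$. In both cases \eqref{eq:recursion} gives \eqref{eq:DG}.
\end{proof}

\subsection{Compactness and existence}

Closed sets $\cK_j$ converge to $\cK'$ in the sense of Kuratowski if every point of $\cK'$ is a limit of points of $\cK_j$ and every cluster point of such a sequence lies in $\cK'$. Every sequence of closed subsets of $\R^{n+1}$ has a convergent subsequence.

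\begin{theorem}[Compactness]\label{thm:compact}
Let $(u_j,s_j)$ be $\delta_j$-solutions with $\delta_j\to0$, where $\delta_j=0$ is allowed. Assume that their initial solids and concentrations converge to a channel datum $(K_0,a)$. Then there is a channel solution $(u,s)$ with this datum such that, along a subsequence and for all $T$ and $Z'\Subset Z$,
\[
u_j\to u\ \text{ in }L^2((0,T)\times Z),\qquad p_j\rightharpoonup p\ \text{ in }L^2((0,T)\times Z')^n .
\]
Moreover, $s_j\to s$ against functions in $C_c([0,\infty)\times\overline Z)$, and $\cK_j\to\cK$ in the sense of Kuratowski.
\end{theorem}

\begin{proof}
We pass to subsequences without comment. Let $u$, $p$ and $s$ be weak limits, using Lemma~\ref{lem:energy} for $p$. If $\delta_j>0$, the cube means of $s_j$ lie in $[0,1]$ and have the same limit as $s_j$. Thus $\one_{K_0}\le s\le1$ and $\p_ts\ge0$. Let $\cK'$ be the Kuratowski limit of the $\cK_j$. Its sections $K'(t)$ increase.

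\emph{Step 1: strong convergence in the reactive zone.}
All bounds in this step are local in $\cQ_A$. The measures $\cD_j[\id]=\rho\p_ts_j$ are bounded. By \eqref{eq:basic}, so are the measures $\nabla(\omega_ju_j)$, and $\|u_j-\omega_ju_j\|_{L^1}\lesssim\delta_j$. Hence the spatial mollification $u_j^r$ at scale $r$ satisfies $\|u_j-u^r_j\|_{L^1}\lesssim r+\delta_j$. Since $\p_tu_j=\dv p_j-\rho\p_ts_j$, the sequence $(u^r_j)_j$ is bounded in $BV$ in space and time for fixed $r$. Therefore $u_j\to u$ and $\omega_ju_j\to u$ in $L^1_{\rm loc}(\cQ_A)$.

\emph{Step 2: property \textup{(W4)} holds for $\cK'$.}
Let $(t_j,z_j)\in\cK_j$ converge to a given point of $\cK'$. If $\delta_j=0$, let $\gamma_j$ be the path from (W4), continued as a constant after $t_j$.

If $\delta_j=\delta>0$, consider a cube $Q$ that becomes solid at a time $t_Q>0$. It became active when some cube $Q'$ within distance $\delta$ became solid, at a time $t_{Q'}<t_Q$. Here $t_{Q'}=0$ for an initial cube. The switching rule says that
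\begin{equation}\label{eq:clock}
\rho-\fint_Qu_j(t_Q-)=\frac1\delta\int_{t_{Q'}}^{t_Q}\fint_Q\kappa\,g(u_j)\dd z\dd t .
\end{equation}
Start from a cube of $K_j(t_j)$ containing $z_j$ and follow these predecessors back to an initial cube. Let $\gamma_j(t)$ be the centre of the last cube of this chain that is solid at time $t$. The path $\gamma_j$ is piecewise constant, its graph lies in $\cK_j$, and its jumps are at most $\delta+\sqrt n\,\delta^2\le2\delta$.

Fix $(t_0,z_0)\in(0,\infty)\times\overline Z$ and $v>\kappa(z_0)c(\overline u(t_0,z_0))$. We claim that, for large $j$,
\begin{equation}\label{eq:speed}
|\gamma_j(t')-\gamma_j(t)|\le v(t'-t)+2\delta_j
\end{equation}
whenever the graph of $\gamma_j$ over $[t,t']$ stays in a suitable fixed neighbourhood of $(t_0,z_0)$.

If $z_0\notin A$ or $\overline u(t_0,z_0)=M$, put $\lambda'=M$. Otherwise choose $\overline u(t_0,z_0)<\lambda<\lambda'<M$ with $\kappa(z_0)c(\lambda')<v$. In the second case, Step 1 gives $|\{u_j>\lambda\}\cap P|\to0$ for a small cylinder $P$ around $(t_0,z_0)$, so Lemma~\ref{lem:DG} applies. In both cases we obtain a cylinder $P'=I'\times B'$ around $(t_0,z_0)$ on which $u_j$ satisfies \eqref{eq:DG} for large $j$, and a constant $\kappa'>0$ with $\kappa\le\kappa'$ on $B'$ and $\kappa'c(\lambda')<v$.

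For $\delta_j=0$, this means $\overline u_j\le\lambda'$ in $P'$, and \eqref{eq:speed} follows from \eqref{eq:path}. For $\delta_j=\delta>0$, recall that a cube has volume $\delta^{2n}$. So if $Q\subset B'$, then
\[
\fint_Qu_j\le\lambda'+M\delta,\qquad\fint_Qg(u_j)\le g(\lambda')+g(M)\delta
\]
for a.e.\ time in $I'$, and hence also for left limits. If $t_{Q'},t_Q\in I'$, identity \eqref{eq:clock} gives
\[
t_Q-t_{Q'}\ge\frac{\delta\,(\rho-\lambda'-M\delta)}{\kappa'\,(g(\lambda')+g(M)\delta)}\ge\frac{\delta+\sqrt n\,\delta^2}{v}
\]
for large $j$. Thus each jump in $(t,t']$ after the first is at most $v$ times the time elapsed since the preceding one. This proves \eqref{eq:speed}.

With $\lambda'=M$, the same argument gives \eqref{eq:speed} globally for any $v>c(M)\max\kappa$. By the Arzel\`a--Ascoli argument, the $\gamma_j$ converge locally uniformly to a Lipschitz path $\gamma$. It starts in $K_0$, has its graph in $\cK'$ and passes through the given point. The local bound \eqref{eq:speed} yields \eqref{eq:path} at every positive time at which $\gamma$ is differentiable. As in \eqref{eq:confined}, we conclude that
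\begin{equation}\label{eq:confined2}
K'(0)\subset K_0,\qquad K'(t)\subset K_0\cup A .
\end{equation}

\emph{Step 3: the balance laws.}
Near any compact subset of $\cQ\setminus\cK'$ we have $s_j=0$, $\omega_j=1$ and $p_j=\nabla u_j$ for large $j$. There the $u_j$ are bounded solutions of the heat equation and converge smoothly. In particular, $p=\nabla u$ outside $\cK'$, and $\supp s\subset\cK'$. On $(0,T)\times K_0$ we have $u_j\to0$ in measure, since the initial solids converge in $L^1$. By \eqref{eq:confined2} and Step 1, it follows that $u_j\to u$ in $L^2((0,T)\times Z)$.

Now (W2) passes to the limit, and so does \eqref{eq:dual}. Indeed, $(1-\omega_j)|\Phi(u_j)|\lesssim(1-\omega_j)u_j\to0$ in $L^1_{\rm loc}(\cQ_A)$. The terms linear in $p_j$ converge. The quadratic term is lower semicontinuous, because $(\phi\eta''(u_j))^{1/2}p_j\rightharpoonup(\phi\eta''(u))^{1/2}p$. Thus $(u,p,s)$ satisfies (W3). In particular,
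\begin{equation}\label{eq:limitjump}
g_0\kappa\,|\nabla u-p|\le\rho\,\p_ts\qquad\text{in }\cQ_A ,
\end{equation}
where $\nabla u$ is the distributional gradient.

\emph{Step 4: $u$ and $p$ vanish on $\cK'$.}
Let $t<t_1<t_2$. By Lemma~\ref{lem:exposure}(ii), the functions $\int_{t_1}^{t_2}\omega_ju_j\dd\tau$ converge locally uniformly in $A$ and vanish on $K_j(t_1)\cap A$. Every point of $K'(t)$ is a limit of points of $K_j(t_1)$. Hence the continuous representative of the limit satisfies
\begin{equation}\label{eq:noexposure}
\int_{t_1}^{t_2}u(\tau,z)\dd\tau=0\qquad\text{for every }z\in K'(t)\cap A .
\end{equation}
So $u=0$ a.e.\ on $(t,\infty)\times K'(t)$. For rational $t$, these sets cover $\cK'$ up to a null set. Therefore $u=0$ a.e.\ on $\cK'$. On $\{u=0\}$, the field $p$ is the local weak limit of $\one_{\{u_j<\lambda\}}p_j$ for every $\lambda>0$. By Lemma~\ref{lem:energy}, $p=0$ there.

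\emph{Step 5: $\cK'=\supp s$.}
Suppose that $(t,z)\in\cK'\setminus\supp s$. Since $s\ge\one_{K_0}$, we have $z\notin K_0$. Hence $t>0$ and $z\in A$ by \eqref{eq:confined2}. As $s$ is nondecreasing, it vanishes on $(0,t_2)\times B$ for some $t_2>t$ and some ball $B\subset A$ around $z$. By \eqref{eq:limitjump} and (W2), $u$ solves the heat equation in this whole cylinder. By \eqref{eq:noexposure}, $u(\tau,z)=0$ for $t<\tau<t_2$. The strong maximum principle gives $u=0$ on $(0,t_2)\times B$. The path to $(t,z)$ from Step 2 is therefore constant, which contradicts $z\notin K_0$.

Thus $\cK'=\cK$. Steps 3 and 4 now give (W1), and Step 2 gives (W4).
\end{proof}

\begin{theorem}[Global existence]\label{thm:exist}
Assume \textup{(D1)--(D3)}. For every $\eps$ and every choice of channel data $\fa_{\eps,l}$, problem \eqref{eq:micro} has a weak solution on $(0,\infty)$.
\end{theorem}

\begin{proof}
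With $p_\eps=\omega\nabla u$, the solutions of \eqref{eq:scheme} satisfy \eqref{eq:balance} for their own initial values. They also satisfy \eqref{eq:energy}, as one sees by testing with $u$ and discarding the losses due to absorption and switching. Since $K_0$ is compact, the union of the cubes meeting it converges to $K_0$ in the Hausdorff distance and in measure.

Let $\delta\to0$ and apply Theorem~\ref{thm:compact} in each of the finitely many cells. In the bulk, the approximations are bounded solutions of heat equations with bounded right-hand sides. A subsequence therefore converges locally uniformly, and hence in $L^2$ on bounded time intervals. The fields $p_\eps$ converge weakly in $L^2((0,T)\times\Omega)^n$. Thus \eqref{eq:energy} and \eqref{eq:balance} pass to the limit.

Finally, the approximate solids converge to $\supp s_\eps$. Near any point outside this set, including points of the mouths, we have $\omega=1$ for small $\delta$. Hence the limit field is the weak gradient of $u_\eps$ there.
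\end{proof}

\subsection{The kinetic law}

Consider a channel solution. For a point of $\p\cK\cap\cQ_A$, let $\underline u$ be the lower limit of $u$ as the point is approached from $\cO$. The corresponding upper limit is $\overline u$. Where $\cK$ has finite perimeter in space and time, we write $(\nu_t,\nu_z)$ for its measure-theoretic inner normal and $V=\nu_t/|\nu_z|$ for its normal velocity.

\begin{theorem}[Velocity of the wall]\label{thm:law}
The set $\cK$ has finite perimeter near every point of $\p\cK\cap\cQ_A$ at which $\underline u>0$. At $\cH^n$-almost every such point $(t,z)$ of its reduced boundary,
\[
\kappa\,c(\underline u)\le V\le\kappa\,c(\overline u),\qquad s(t,z)\ge\frac{c(\underline u)}{c(\overline u)} .
\]
In particular, suppose that $u|_\cO$ has a positive limit at every wall point in $(0,T)\times A$. Then $s=\one_\cK$ a.e.\ on $(0,T)\times Z$, and $V=\kappa c(u)$ almost everywhere on the reduced boundary in $(0,T)\times A$.
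\end{theorem}

In the last case, (W2) is the usual weak form of the heat equation with the flux condition in \eqref{eq:cell}.

\begin{proof}
Let $P\Subset\cQ_A$ be a cylinder such that $0<\lambda\le u\le\Lambda\le M$ in $\cO\cap P$. It suffices to prove the inequalities in $P$ with $\lambda,\Lambda$ in place of $\underline u,\overline u$, since countably many choices of $(P,\lambda,\Lambda)$ then give the assertion.

\emph{Lower bounds.}
Put $\chi=\one_\cO$. For $0<\lambda'<\lambda$, choose $\eta\in\cE$ with $\eta'(0)=0$, $\eta'(\lambda)=1$ and $\supp\eta''\subset(\lambda',\lambda)$. The function $\Phi=g(\lambda')\eta'$ is admissible in (W3). In $P$ we have $\eta(u)=u-\lambda''\chi$ for some $\lambda''\in(\lambda',\lambda)$. Therefore
\[
\cN[\Phi]=g(\lambda')\nabla\chi,\qquad\cD[\eta]=\rho\,\p_ts+\lambda''\p_t\chi .
\]
Use (W3), note that $\p_t\chi\le0$, and let $\lambda'\uparrow\lambda$. We obtain
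\begin{equation}\label{eq:BV}
\kappa\,g(\lambda)|\nabla\chi|+\lambda|\p_t\chi|\le\rho\,\p_ts\qquad\text{in }P .
\end{equation}
So $\cK$ has finite perimeter in $P$. Let $\Gamma$ be its reduced boundary there.

By the slicing theorem \cite[Theorem 3.108]{AFP00}, for a.e.\ $z$ the line $\R\times\{z\}$ meets $\Gamma$ exactly at the jump of $\chi(\cdot,z)$, if there is one in $P$. Before that jump, $s(\cdot,z)=0$. Hence the restriction of $\p_ts$ to $\Gamma$ is $s|\p_t\chi|$, where $s$ is the value just after the jump. Restricting \eqref{eq:BV} to $\Gamma$ gives
\begin{equation}\label{eq:lower}
\kappa\,g(\lambda)|\nu_z|\le(\rho s-\lambda)\,\nu_t\qquad\cH^n\text{-a.e. on }\Gamma .
\end{equation}
As $s\le1$, this implies $\nu_t>0$ and $V\ge\kappa c(\lambda)$.

\emph{Upper bound.}
Fix $(t_0,z_0)\in\Gamma$. We first show that there is $\theta>0$ such that
\begin{equation}\label{eq:density}
|K(t+r)\cap B_{4r}(z)|\ge\theta r^n
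\end{equation}
for all $(t,z)\in\cK$ near $(t_0,z_0)$ and all small $r$. Suppose that this fails for a small $\theta$. The exposure $U=\int_t^{t+r}u\dd\tau$ vanishes at $z$, so \eqref{eq:harnack} gives $\sup_{B_r(z)}U\lesssim r^2+r\theta^{1/(2n)}$. On the other hand, $B_r(z)\setminus K(t+r)$ has positive measure and $U\ge\lambda r$ on it. This is impossible for small $r$ and $\theta$.

By De Giorgi's structure theorem \cite[Theorem 3.59]{AFP00}, the sets $(\cK-(t_0,z_0))/r$ converge in $L^1_{\rm loc}$, as $r\to0$, to the half-space
\[
\Pi=\{(t,z):\nu_tt+\nu_z\cdot z\ge0\}.
\]
By \eqref{eq:density} and the monotonicity of $K(t)$, the set $\cK$ fills a fixed fraction of every small space--time ball centred at one of its points near $(t_0,z_0)$. Hence all cluster points of the rescaled sets lie in $\Pi$.

Rescale the path from (W4) that ends at $(t_0,z_0)$. Its positions at the rescaled time $-1$ have a cluster point $y$ with $|y|\le\kappa(z_0)c(\Lambda)$ and $(-1,y)\in\Pi$. Thus $\nu_t\le\kappa(z_0)c(\Lambda)|\nu_z|$, which is the upper bound. Inserting it in \eqref{eq:lower} gives
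\[
\rho s\ge\lambda+(\rho-\lambda)\frac{c(\lambda)}{c(\Lambda)}\ge\rho\,\frac{c(\lambda)}{c(\Lambda)} .
\]

For the last assertion, recall \eqref{eq:confined}. By slicing, almost every $z\in A\setminus K_0$ that is reached before time $T$ enters $\cK$ at a point of the reduced boundary, and there $s$ jumps to $1$.
\end{proof}

\section{Limit passage and identification of the macroscopic model}\label{sec:limit}

The channel problem is nonlinear, so the weak two-scale limit of $u_\eps$ need not solve it. We keep instead the statistical distribution of the entire histories of the channels. Theorem~\ref{thm:compact} ensures that the limit distribution is carried by channel solutions.

\subsection{Convergence results}

Let $\cX$ be the space of triples $(\fa,u,s)$ with $\fa\in\cA$, $0\le u\le M$ and $0\le s\le1$. We use the norm of $L^2(\cQ;\mathrm e^{-t}\mathrm dz\,\mathrm dt)$ for $u$ and the weak-$*$ topology of $L^\infty(\cQ)$ for $s$. Then $\cX$ is a Polish space. If $(u,s)$ is a channel solution with datum $\fa$, put
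\[
E(\fa,u,s)=\int_\cQ\mathrm e^{-t}|p|^2 .
\]
Otherwise put $E=\infty$.

Suppose that $E<\infty$. By \eqref{eq:confined}, the pore space coincides with $Z_*$ near $z_n=\pm1$ at all times. So $u$ has traces in $L^2((0,T)\times S^\pm_*)$, with norms $\lesssim1+\sqrt E$ for fixed $T$. With $\vartheta^\pm(z)=(1\pm z_n)/2$, define the \emph{inflow} through $S^\pm_*$ by
\begin{equation}\label{eq:J}
\langle J^\pm,\psi\rangle=\int_\cQ-(e-e_0)\,\psi'\vartheta^\pm+\psi\,p\cdot\nabla\vartheta^\pm,\qquad\psi\in C^1_c([0,\infty)).
\end{equation}
For a classical solution, $J^\pm(t)=\pm\int_{S_*^\pm}\p_{z_n}u\dd\cH^{n-1}$.

\begin{lemma}[Sublevel sets]\label{lem:sublevel}
For every $R<\infty$, the set $\{E\le R\}$ is compact in $\cX$. On this set, the field $p$ and the traces on $S^\pm_*$ depend weakly continuously in $L^2$ on $(\fa,u,s)$, on each bounded time interval.
\end{lemma}

\begin{proof}
Since $\cA$ is compact, Theorem~\ref{thm:compact} with $\delta_j=0$ applies to a subsequence of any sequence in $\{E\le R\}$. The bound on $E$ upgrades the convergence of $p_j$ to weak convergence in $L^2((0,T)\times Z)^n$, and the limit has $E\le R$. Near the mouths, this gives weak convergence of $u_j$ in $L^2(0,T;H^1)$ on a fixed domain. The traces therefore converge weakly.
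\end{proof}

For weak solutions $(u_\eps,s_\eps)$ of \eqref{eq:micro}, define probability measures on $\overline\Sigma\times\cX$ by
\[
\mu_\eps=\eps^{n-1}\sum_l\boldsymbol\delta_{(\eps l,\,\fa_{\eps,l},\,u_{\eps,l},\,s_{\eps,l})} .
\]

\begin{lemma}[Convergence of the microscopic solutions]\label{lem:conv}
Assume \textup{(D1)--(D4)}. There are functions $u^\pm_0$, with values in $[0,M]$ and in $L^2(0,T;H^1(\Omega^\pm))$ for all $T$, and a measurable family $(\mu_{x'})_{x'\in\Sigma}$ of probability measures on $\cX$, such that along a subsequence and for all $T$,
\begin{align*}
\one_{\Omega^\pm_\eps}u_\eps&\to u^\pm_0&&\text{in }L^2((0,T)\times\Omega^\pm),\\
\one_{\Omega^\pm_\eps}\nabla u_\eps&\rightharpoonup\nabla u^\pm_0&&\text{in }L^2((0,T)\times\Omega^\pm)^n,\\
u_\eps(\cdot,\cdot,\pm\eps)&\to u^\pm_0(\cdot,\cdot,0)&&\text{in }L^2((0,T)\times\Sigma),\\
\mu_\eps&\to\mu:=\mathrm dx'\otimes\mu_{x'}&&\text{weakly},
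\end{align*}
where the traces are taken from the bulk. Moreover, $\int E\dd\mu<\infty$, and
\begin{equation}\label{eq:moments}
\int\Psi\dd\mu_\eps\to\int\Psi\dd\mu
\end{equation}
for every $\Psi$ that is continuous on each set $\overline\Sigma\times\{E\le R\}$ and satisfies $|\Psi|\lesssim1+\sqrt E$.
\end{lemma}

\begin{proof}
In the cell variables, \eqref{eq:energy} gives
\begin{equation}\label{eq:uniform}
\sum_\pm\int_0^T\!\!\int_{\Omega^\pm_\eps}|\nabla u_\eps|^2+\eps^{n-1}\sum_l\int_0^T\!\!\int_Z|p_{\eps,l}|^2\lesssim1+T .
\end{equation}
Hence $\int E\dd\mu_\eps\lesssim1$. Lemmas~\ref{lem:sublevel} and~\ref{lem:young} give a limit $\mu$ with $\int E\dd\mu<\infty$ and \eqref{eq:moments}. Its first marginal is Lebesgue measure, and $\mu_{x'}$ is obtained by disintegration.

In the bulk, interior estimates for the heat equation and the bound $0\le u_\eps\le M$ give the strong convergence. Estimate \eqref{eq:uniform} gives the weak convergence of the gradients. For $\eps<r<H/2$, the trace $u_\eps(\cdot,\cdot,\eps)$ differs from $\fint_r^{2r}u_\eps\dd x_n$ by $O(\sqrt r)$ in $L^2((0,T)\times\Sigma)$. The same is true for $u_0^+$, and the averages converge. Letting $r\to0$ gives the convergence of the upper traces. The lower ones are treated in the same way.
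\end{proof}

\subsection{Identification of the macroscopic model}

\begin{theorem}[Macroscopic problem]\label{thm:macro}
Assume \textup{(D1)--(D4)}. The limit $(u^+_0,u^-_0,\mu)$ from Lemma~\ref{lem:conv} of any sequence of weak solutions solves the following problem on $(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Cell problems.} For a.e.\ $x'\in\Sigma$, the datum $\fa$ has law $\pi_{x'}$ under $\mu_{x'}$. For $\mu_{x'}$-almost every $(\fa,u,s)$, the pair $(u,s)$ is a channel solution with datum $\fa$, and
\[
u(t,z)=u^\pm_0(t,x',0)\qquad\text{for a.e. }(t,z)\in(0,\infty)\times S^\pm_* .
\]
\item \emph{Bulk problems and fluxes.} For each sign and all $\phi\in C^2_c([0,\infty)\times\overline{\Omega^\pm})$,
\begin{multline}\label{eq:macro}
\int_0^\infty\!\!\int_{\Omega^\pm}-(u^\pm_0-a^\pm)\,\p_t\phi+D^\pm\nabla u^\pm_0\cdot\nabla\phi-f^\pm(u^\pm_0)\phi\\
+\int_\Sigma\int_\cX\langle J^\pm,\phi(\cdot,x',0)\rangle\dd\mu_{x'}\dd x'=0 .
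\end{multline}
\end{enumerate}
In particular, this problem has a global solution.
\end{theorem}

\begin{proof}
(i) The law of $\fa$ is given by (D4). Since $E<\infty$ $\mu$-almost everywhere, $\mu$ is carried by channel solutions.

To identify the trace on $S_*^+$, write $w_\eps=u_\eps(\cdot,\cdot,\eps)$ and $w=u^+_0(\cdot,\cdot,0)$. Fix $T$ and a continuous function $\psi$ on $[0,T]\times S^+_*$ with $|\psi|\le1$. For $\beta\in L^1((0,T)\times\Sigma)$, put
\[
\Psi_\beta(x',\fa,u,s)=\Big|\int_0^T\!\!\int_{S^+_*}\psi(t,z)\big(u(t,z)-\beta(t,x')\big)\dd\cH^{n-1}\dd t\Big| .
\]
The traces of $u_\eps$ from the two sides of a mouth agree, so $u_{\eps,l}(t,z)=w_\eps(t,\eps(l+z'))$ on $S^+_*$. If $\beta$ is continuous on $[0,T]\times\overline\Sigma$, it follows that
\[
\int\Psi_\beta\dd\mu_\eps\le\|w_\eps-\beta\|_{L^1}+o(1).
\]
By Lemma~\ref{lem:sublevel}, \eqref{eq:moments} applies to $\Psi_\beta$. Hence $\int\Psi_\beta\dd\mu\le\|w-\beta\|_{L^1}$, and so $\int\Psi_w\dd\mu\le2\|w-\beta\|_{L^1}$. Letting $\beta\to w$ gives $\Psi_w=0$ $\mu$-almost everywhere. Countably many choices of $T$ and $\psi$ identify the trace. The lower mouth is treated in the same way.

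(ii) We consider the upper sign. In \eqref{eq:balance}, use the Lipschitz function
\[
\phi_\eps(t,x)=\begin{cases}\phi(t,x',x_n-\eps)&\text{in }\Omega^+_\eps,\\ \phi(t,x',0)\,\vartheta^+(x/\eps)&\text{in the layer},\\ 0&\text{in }\Omega^-_\eps .\end{cases}
\]
By Lemma~\ref{lem:conv}, the integral over $\Omega^+_\eps$ converges to the first line of \eqref{eq:macro}. In the cell variables, the integral over the layer is
\[
\eps^{n-1}\sum_l\int_\cQ-(e_{\eps,l}-e_{\eps,l,0})\,\p_t\phi_l+p_{\eps,l}\cdot\nabla_z\phi_l,\qquad \phi_l(t,z)=\phi(t,\eps(l+z'),0)\,\vartheta^+(z).
\]
The function $\phi_l$ differs from $\phi(t,\eps l,0)\vartheta^+(z)$ by $O(\eps)$ in $C^1$. In view of \eqref{eq:uniform}, the layer integral therefore equals
\[
\int\Psi\dd\mu_\eps+O(\eps),\qquad\Psi=\langle J^+,\phi(\cdot,x',0)\rangle .
\]
By Lemma~\ref{lem:sublevel}, $\Psi$ is admissible in \eqref{eq:moments}. This proves \eqref{eq:macro}. The last assertion follows from Theorem~\ref{thm:exist}.
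\end{proof}

\begin{rem}[Strong formulation]
Equation \eqref{eq:macro} is the weak form of
\[
\left\{\begin{aligned}
\p_tu^\pm_0-D^\pm\Delta u^\pm_0&=f^\pm(u^\pm_0)&&\text{in }(0,\infty)\times\Omega^\pm,\\
D^\pm\p_{x_n}u^\pm_0(t,x',0)&=\int_\cX\int_{S^\pm_*}\p_{z_n}u(t,z)\dd\cH^{n-1}\dd\mu_{x'}&&\text{on }(0,\infty)\times\Sigma,
\end{aligned}\right.
\]
with initial values $a^\pm$ and no flux through $\p\Omega$. Each $u$ in the average is a weak solution of \eqref{eq:cell} with the bulk traces as Dirichlet data. If at some $x'$ the law $\pi_{x'}$ is a Dirac mass and this cell problem has only one solution, then $\mu_{x'}$ is a Dirac mass. The transmission conditions then have the form found in \cite[Section 4.3]{FGPP25}, but the evolving cell $Z\setminus K(t)$ is now an unknown and may disconnect.
\end{rem}

\subsection{Clogging of the effective interface}

The constant in \eqref{eq:harnack} does not depend on the time interval. This determines the long-time behaviour of every channel solution. The next theorem therefore applies both to the microscopic and to the macroscopic model.

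\begin{theorem}[Finite throughput]\label{thm:clog}
Assume that the section $R_*=\overline{Z_*}\cap\{h_1\le z_n\le h_2\}$ lies in $A$ for some $-1<h_1<h_2<1$. Let $\vartheta(z_n)$ be smooth, with $\vartheta=0$ for $z_n\le h_1$ and $\vartheta=1$ for $z_n\ge h_2$. There is a constant $C$ such that every channel solution with $E<\infty$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\int_0^\infty u(t,z)\dd t\le C$ for a.e.\ $z$ in a fixed neighbourhood of $R_*$.
\item The flux $j(t)=\int_Zp\cdot\nabla\vartheta\dd z$ through the section satisfies $\int_0^\infty|j(t)|\dd t\le C$. Moreover,
\begin{equation}\label{eq:throughput}
|\langle J^\pm,\psi\rangle|\le C\big(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1}\big)\qquad\text{for all }\psi\in C^1_c([0,\infty)).
\end{equation}
\item Suppose that the trace of $u$ on $(0,\infty)\times S^+_*$ is bounded below by a positive constant. Let $K_\infty$ be the closure of $\bigcup_tK(t)$. Then the component of $Z\setminus K_\infty$ adjacent to the interior of $S^+_*$ does not meet $R_*$.
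\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A_*$ be the union of the finitely many components of $A$ that meet $R_*$. Moving horizontally from a point of $R_*$, one stays in $R_*$ until one reaches $K_*$. So each of these components contains a point of $K_0$. At that point $\int_0^Tu\dd t$ vanishes by Lemma~\ref{lem:exposure}(ii). Apply \eqref{eq:harnack} along a finite chain of balls. This bounds $\int_0^Tu\dd t$ on each compact subset of $A_*$, independently of $T$ and of the solution.

(ii) Choose $\zeta\in C^\infty_c(A_*)$ with $\zeta=1$ on $R_*$, and put $\psi=\one_{(0,T)}\operatorname{sign}j$. Since $p=0$ outside $Z_*$, identity \eqref{eq:gradU} gives
\[
\int_0^T|j|\dd t=-\int_Z\Big(\int_0^T\psi u\dd t\Big)\dv(\zeta\nabla\vartheta)\dd z-\int_Z\zeta\,G_\psi\cdot\nabla\vartheta\dd z .
\]
The first term is bounded by the proof of (i), and the second by \eqref{eq:gradU}. Neither bound depends on $T$.

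Both $e-e_0$ and $p$ vanish near the lateral boundary of $Z$, and $E<\infty$. By approximation, (W2) therefore holds for test functions that vanish at $z_n=\pm1$. So $\vartheta^+$ and $\vartheta^-$ in \eqref{eq:J} may be replaced by $\vartheta$ and $1-\vartheta$. This gives \eqref{eq:throughput}.

(iii) In $(0,\infty)\times(Z\setminus K_\infty)$, $u$ is a nonnegative solution of the heat equation. The component in question contains a half-ball whose flat face lies in $S^+_*$. The maximum principle in this half-ball gives a positive lower bound for $u$ at an interior point, uniformly for $t\ge1$. The parabolic Harnack inequality carries such a bound, for $t\ge2$, to every compact subset of the component. By (i), the component cannot meet $R_*$.
\end{proof}

Average \eqref{eq:throughput} over $\mu_{x'}$ and let $\psi$ approximate the indicator function of a time interval. The net mass that either bulk region exchanges with the effective interface, per unit area, is then bounded independently of the length of the interval. This remains true when the sources $f^\pm$ maintain a concentration difference across $\Sigma$ for ever.

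\section{Conclusion}

For irreversible deposition, a thin membrane with freely moving channel walls has global weak solutions and an effective interface description valid for all times. The wall reaction itself supplies the estimates that are usually drawn from a reference geometry. It controls the jump of the concentration at the wall, and the finite volume available for deposit controls the time integral of that jump. The same mechanism limits the total mass that the membrane can transmit.

Three questions remain open. The first is whether $\underline u=\overline u>0$ at almost every moving wall point, which by Theorem~\ref{thm:law} would remove the relaxation from the kinetic law. The second is uniqueness for the cell problem, which would reduce $\mu_{x'}$ to a Dirac mass for periodic data. The third is reversible kinetics. There a point can be filled repeatedly, so Lemma~\ref{lem:exposure} needs a substitute.

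\begin{thebibliography}{GPPW24}\small
\bibitem[AM01]{AM01} G. Alberti and S. M\"uller. A new approach to variational problems with multiple scales. \emph{Comm. Pure Appl. Math.} 54 (2001).
\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem[BG10]{BG10} D. Bucur and A. Giacomini. A variational approach to the isoperimetric inequality for the Robin eigenvalue problem. \emph{Arch. Ration. Mech. Anal.} 198 (2010).
\bibitem[BL14]{BL14} D. Bucur and S. Luckhaus. Monotonicity formula and regularity for general free discontinuity problems. \emph{Arch. Ration. Mech. Anal.} 211 (2014).
\bibitem[CK16]{CK16} L. A. Caffarelli and D. Kriventsov. A free boundary problem related to thermal insulation. \emph{Comm. Partial Differential Equations} 41 (2016).
\bibitem[CLM11]{CLM11} P. Cardaliaguet, O. Ley and A. Monteillet. Viscosity solutions for a polymer crystal growth model. \emph{Indiana Univ. Math. J.} 60 (2011).
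\bibitem[DM14]{DM14} M. C. Dallaston and S. W. McCue. Corner and finger formation in Hele-Shaw flow with kinetic undercooling regularisation. \emph{European J. Appl. Math.} 25 (2014).
\bibitem[Duv73]{Duv73} G. Duvaut. R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e). \emph{C. R. Acad. Sci. Paris} 276 (1973).
\bibitem[Ede26]{Ede26} M. Eden. Homogenization with shape-evolving microstructures: a two-phase membrane problem. arXiv:2611.34412 (2026).
\bibitem[EH26]{EH26} M. Eden and R. M. H\"ofer. Reactive flow around spherically evolving particles in critical and supercritical dilute regimes. arXiv:2608.28489 (2026).
\bibitem[FGPP25]{FGPP25} L. M. Fix, G. G\"otzmann, M. A. Peter and J.-F. Pietschmann. Effective transmission through an interface with evolving microstructure. arXiv:2512.11489 (2025).
\bibitem[FH92]{FH92} A. Friedman and B. Hu. The Stefan problem with kinetic condition at the free boundary. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 19 (1992).
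\bibitem[GN21]{GN21} M. Gahn and M. Neuss-Radu. Singular limit for reactive diffusive transport through an array of thin channels in case of critical diffusivity. \emph{Multiscale Model. Simul.} 19 (2021).
\bibitem[GPPW24]{GPPW24} M. Gahn, M. A. Peter, I. S. Pop and D. Wiedemann. Rigorous derivation of an effective model for coupled Stokes advection, reaction and diffusion with freely evolving microstructure. arXiv:2404.01983 (2024).
\bibitem[GP23]{GP23} M. Gahn and I. S. Pop. Homogenization of a mineral dissolution and precipitation model involving free boundaries at the micro scale. \emph{J. Differential Equations} 343 (2023).
\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem[Ish85]{Ish85} H. Ishii. Hamilton--Jacobi equations with discontinuous Hamiltonians on arbitrary open sets. \emph{Bull. Fac. Sci. Engrg. Chuo Univ.} 28 (1985).
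\bibitem[Maz11]{Maz11} V. Maz'ya. \emph{Sobolev Spaces}. 2nd ed. Springer, 2011.
\bibitem[NJ07]{NJ07} M. Neuss-Radu and W. J\"ager. Effective transmission conditions for reaction-diffusion processes in domains separated by an interface. \emph{SIAM J. Math. Anal.} 39 (2007).
\bibitem[vN09]{vN09} T. L. van Noorden. Crystal precipitation and dissolution in a porous medium: effective equations and numerical experiments. \emph{Multiscale Model. Simul.} 7 (2009).
\bibitem[vNP08]{vNP08} T. L. van Noorden and I. S. Pop. A Stefan problem modelling crystal dissolution and precipitation. \emph{IMA J. Appl. Math.} 73 (2008).
\bibitem[Pet07]{Pet07} M. A. Peter. Homogenisation in domains with evolving microstructure. \emph{C. R. M\'ecanique} 335 (2007).
\bibitem[WP23]{WP23} D. Wiedemann and M. A. Peter. Homogenisation of local colloid evolution induced by reaction and diffusion. \emph{Nonlinear Anal.} 227 (2023).
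\end{thebibliography}

\appendix
\section{Convergence of measures with bounded mean energy}\label{app}

The following standard consequence of Prokhorov's theorem was used in Lemma~\ref{lem:conv}.

\begin{lemma}\label{lem:young}
Let $\mathcal Y$ be a Polish space, and let $E\colon\mathcal Y\to[0,\infty]$ have compact sublevel sets. Let $\mu_\eps$ be probability measures with $\int E\dd\mu_\eps\le C$. Then a subsequence converges weakly to a probability measure $\mu$ with $\int E\dd\mu\le C$. Along this subsequence, $\int\Psi\dd\mu_\eps\to\int\Psi\dd\mu$ for every $\Psi\colon\{E<\infty\}\to\R$ that is continuous on each sublevel set and satisfies $|\Psi|\le C'(1+\sqrt E)$.
\end{lemma}

\begin{proof}
Since $\mu_\eps(E>R)\le C/R$, the measures are tight, and Prokhorov's theorem gives $\mu$. The function $E$ is lower semicontinuous, so $\int E\dd\mu\le C$.

For $R\ge1$, Tietze's theorem extends $\Psi|_{\{E\le R\}}$ to a continuous function $\Psi_R$ on $\mathcal Y$ with $|\Psi_R|\le C'(1+\sqrt R)$. Then $|\Psi-\Psi_R|\le4C'R^{-1/2}E$. Thus replacing $\Psi$ by $\Psi_R$ changes the integrals against $\mu_\eps$ and $\mu$ by at most $4CC'R^{-1/2}$. Let $\eps\to0$ and then $R\to\infty$.
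\end{proof}

\end{document}
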